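\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\MPtwo}{\mathsf{MP}^2}
\newcommand{\GPtwo}{\mathsf{GP}^2}
\newcommand{\trrelu}{\mathsf{TrReLU}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\np}{\mathsf{NP}}

\title{Decidability of Graph Neural Networks via Small Models}
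\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikt, Lu and Tan proved that graph neural networks (GNNs) with eventually constant activations have exactly the expressive power of a modal logic with Presburger quantifiers, and that satisfiability and universal satisfiability are decidable when aggregation is local. We give a short proof of this theorem that uses no outside results. Earlier proofs of decidability go through semilinear sets or integer programming. Ours shrinks any input graph to a computable size, by applying twice the fact that bounded integer vectors with sum zero split into small groups with sum zero. The same fact yields the $\pspace$ upper bound for truncated ReLU.
\end{abstract}

\section{Introduction}

A graph neural network (GNN) classifies the vertices of a graph by computing a vector of numbers at each vertex, layer after layer. To update a vertex, it sums the current vectors of the neighbors, applies an affine map, and passes each entry through an \emph{activation function}. Some GNNs also sum over the whole graph; those that do not are \emph{local}. One would like to know which properties GNNs can express, and whether one can decide that a given GNN accepts some vertex of some graph (\emph{satisfiability}) or all vertices of some graph (\emph{universal satisfiability}).

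Benedikt, Lu and Tan~\cite{BLT24} answered both questions for activations that are constant on either side of a bounded interval. Their main theorem says that such GNNs are equivalent to formulas of the logic $\MPtwo$, and that both problems are decidable for local GNNs.

The equivalence is a direct induction. Decidability is the hard part, because degrees are unbounded while graphs must be finite. For instance, the condition ``two out-neighbors and one in-neighbor'' holds at every vertex of an infinite tree, but not at every vertex of any finite graph. The original proof imports a decidability theorem for a guarded logic~\cite{BOPT21}. The simplest proof we know of that theorem~\cite{BLT25} builds and solves a large system of linear constraints over the integers.

This paper simplifies the argument in three ways.
\begin{itemize}
\item \emph{From integer programs to small graphs.} We cut the vertices of a graph into pieces of bounded degree, discard all but a bounded number of pieces, and glue the rest together. The result is a graph of computable size with the same outputs. The decision procedure just tries all graphs of that size.
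\item \emph{From several arithmetic tools to one lemma.} Cutting and discarding are two uses of a single lemma on zero sums, proved in one paragraph. We need no semilinear sets or Kleene stars, and we never solve a linear system.
\item \emph{From guarded logic to the network itself.} One notion of type, read off from the GNN, gives both the logical characterization and the small graph. No richer logic or normal form for formulas is involved.
\end{itemize}

\myparagraph{Organization} Section~\ref{sec:related} reviews earlier proofs and the sources of our ideas. Section~\ref{sec:prelims} fixes definitions and states the results. Section~\ref{sec:main} proves the main theorem for directed graphs. Section~\ref{sec:pspace}, which the main theorem does not need, recovers the complexity of satisfiability for truncated ReLU. Section~\ref{sec:discuss} discusses the limits of the method. A short appendix reduces undirected graphs to directed ones.

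\section{Related work}\label{sec:related}

\myparagraph{Logical characterizations of GNNs} Barcel\'o et al.~\cite{Barcelo20} simulated graded modal logic by GNNs, using one neuron per subformula. The exact correspondence with Presburger quantifiers is due to~\cite{BLT24} and, for truncated ReLU with integer weights, to Nunn et al.~\cite{NSST24}; see the survey~\cite{KL26}. Our two translations are condensed versions of theirs. We claim no novelty for them.

\myparagraph{Verification of GNNs} Both~\cite{BLT24} and~\cite{NSST24} prove $\pspace$-completeness of satisfiability for their local GNNs with truncated ReLU. Section~\ref{sec:pspace} follows the plan of~\cite{BLT24}, but proves the two bounds on integer solutions that are quoted there. For one of them we use the exchange argument of Eisenbrand and Shmonin~\cite{ES06}. Decidability has since been extended to GNNs that aggregate locally and globally in separate layers~\cite{BLPT26}, by a considerably more involved argument.

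\myparagraph{Finite models of logics with arithmetic} The decidability proof in~\cite{BLT24} rests on the guarded logic $\GPtwo$. Bednarczyk et al.~\cite{BOPT21} decided its finite satisfiability by turning linear constraints into semilinear sets and encoding these in two-variable logic with counting.

The closest work to ours is the later proof of Benedikt, Lu and Tan~\cite{BLT25}. It puts a sentence in normal form and describes the neighborhoods of each type by an integer linear system. It then represents the Kleene star of each solution set by a Boolean combination of exponentially larger systems, links these by matching equations, and solves the result. Parallel edges are removed by repeated duplication and swapping. That proof covers a richer logic than ours and gives an optimal exponential time bound.

Two of our steps have counterparts there. Our paddings play the role of their homogeneous solutions, and we too build a graph by matching half-edges, as is usual in finite model reasoning~\cite{LST05,PH07}. The difference is that the Kleene star construction and the solving of the final system are both replaced by Lemma~\ref{lem:zero}.

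That lemma is not new. It is an effective form of Gordan's lemma, in the line of Pottier's bounds on minimal solutions~\cite{Pottier91}. Its proof, which keeps a walk close to a straight line, is a classical weak version of the Steinitz lemma (see~\cite{EW20}). We remove parallel edges with a standard cyclic covering graph~\cite{GT87}.

\section{Preliminaries}\label{sec:prelims}

A \emph{graph} has a finite nonempty vertex set $V$, edges $E\subseteq V\times V$, and colors $U_1,\dots,U_n\subseteq V$. Loops are allowed. The graph is \emph{undirected} if $E$ is symmetric. There are three \emph{directions} $r\in\{\out,\inc,\all\}$, with
\[
\cN_\out(v)=\{u:(v,u)\in E\},\qquad \cN_\inc(v)=\{u:(u,v)\in E\},\qquad \cN_\all(v)=V .
\]
Functions on numbers act on vectors entry by entry. The norm of a vector is the largest absolute value of an entry.

\myparagraph{Graph neural networks} We use the model of~\cite{BLT24}.

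\begin{definition}
A \emph{GNN} $\cA$ has dimensions $d_0=n,d_1,\dots,d_L$. Each layer $1\le\ell\le L$ has matrices $C^\ell,A^\ell_\out,A^\ell_\inc,A^\ell_\all\in\bbQ^{d_\ell\times d_{\ell-1}}$, a bias $b^\ell\in\bbQ^{d_\ell}$, and a computable activation $f^\ell:\bbQ\to\bbQ$. On a graph, the feature $\xi^0(v)\in\{0,1\}^n$ lists the colors of $v$, and
\[
p^\ell(v)=C^\ell\xi^{\ell-1}(v)+b^\ell+\sum_r\sum_{u\in\cN_r(v)}A^\ell_r\,\xi^{\ell-1}(u),
\qquad \xi^\ell(v)=f^\ell(p^\ell(v)).
\]
The \emph{output} at $v$ is $\xi^L(v)$, and $\cA$ \emph{accepts} $v$ if the first entry of the output is at least $1/2$.
\end{definition}

The GNN is \emph{local} if every $A^\ell_\all$ is zero, and \emph{outgoing-only} if every $A^\ell_\inc$ is zero. In these cases we drop the unused direction from all sums.

An activation is \emph{eventually constant} if it comes with rational \emph{thresholds} $t_-<t_+$ and is constant on $(-\infty,t_-]$ and on $[t_+,\infty)$. An example is the truncated ReLU, $\trrelu(t)=\max(0,\min(t,1))$. \emph{All activations in this paper are eventually constant.}

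\myparagraph{Modal logic with Presburger quantifiers} Formulas of $\MPtwo$ are evaluated at a vertex. They are built from $\top$ and the colors $U_i$ by $\neg$, $\land$, and \emph{Presburger quantifiers}
\[
\sum_t \kappa_t\cdot\#_{r_t}[\varphi_t]\ \ge\ \delta \qquad(\kappa_t,\delta\in\bbZ).
\]
At $v$, the term $\#_r[\varphi]$ counts the vertices of $\cN_r(v)$ that satisfy $\varphi$. In the two-variable syntax of~\cite{BLT24}, the three directions are the guards $E(x,y)$, $E(y,x)$ and $\top$. Other connectives and comparisons are abbreviations. A formula is \emph{local} if it avoids $\all$, and \emph{outgoing-only} if it avoids $\inc$. A formula and a GNN are \emph{equivalent} if in every graph the formula holds at exactly the accepted vertices.

\myparagraph{Verification problems} A GNN is \emph{satisfiable} if some graph has an accepted vertex. It is \emph{universally satisfiable} if some graph has only accepted vertices.

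\subsection{Summary of results}

The main theorem collects the results of Section~4.1 of~\cite{BLT24} on expressiveness and decidability, together with their undirected versions.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every GNN can be effectively translated into an equivalent $\MPtwo$ formula, and every $\MPtwo$ formula into an equivalent GNN with $\trrelu$ activations. Both translations preserve being local and being outgoing-only.
\item[(b)] Satisfiability and universal satisfiability are decidable for local GNNs, both over directed and over undirected graphs.
\end{enumerate}
\end{theorem}

We also reprove the theorem of Section~5 of~\cite{BLT24}.

\begin{theorem}\label{thm:pspace}
Satisfiability of local GNNs with $\trrelu$ activations is $\pspace$-complete, and is $\np$-complete for each fixed number $L\ge2$ of layers. This holds over directed and over undirected graphs, and also for outgoing-only GNNs.
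\end{theorem}

\section{Logic and decidability for GNNs with eventually constant activations}\label{sec:main}

Section~\ref{sec:types} summarizes the computation at a vertex by one of finitely many types, and deduces Theorem~\ref{thm:main}(a). Section~\ref{sec:zero} proves the lemma on zero sums. Section~\ref{sec:small} applies it twice to obtain Theorem~\ref{thm:main}(b).

\subsection{Types, and the equivalence with $\MPtwo$}\label{sec:types}

Fix a GNN $\cA$. We first rescale it, one layer at a time, so that every $p^\ell(v)$ is an integer vector. Suppose the entries of $\xi^{\ell-1}$ always lie in a known finite set $F_{\ell-1}$, starting with $F_0=\{0,1\}$. Let $D_\ell$ be a common denominator of the entries of $b^\ell$ and of all products of a matrix entry of layer $\ell$ with an element of $F_{\ell-1}$. Multiply the matrices and bias of this layer by $D_\ell$, and replace $f^\ell(t)$ by $f^\ell(t/D_\ell)$. No feature changes, and $p^\ell(v)$ is now integral. The set $F_\ell=f^\ell(\bbZ)$ is finite and computable, since $f^\ell$ is eventually constant.

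Choose an integer $K\ge1$ such that all the rescaled thresholds lie in $[-K,K]$, and let $\clip(t)=\max(-K,\min(t,K))$. Then $f^\ell(\clip t)=f^\ell(t)$ for all $\ell$ and $t$. Put $d=d_1+\dots+d_L$.

\begin{definition}
A \emph{type} is a tuple $\tau=(c,q^1,\dots,q^L)$ with $c\in\{0,1\}^n$ and $q^\ell\in\{-K,\dots,K\}^{d_\ell}$. Its \emph{$\ell$-prefix} is $(c,q^1,\dots,q^\ell)$, and we write $q(\tau)=(q^1,\dots,q^L)\in\bbZ^d$. The finite set of all types is $T$. The type of a vertex is
\[
\tp(v)=\bigl(\xi^0(v),\ \clip p^1(v),\ \dots,\ \clip p^L(v)\bigr).
\]
\end{definition}

A type determines features $\xi^0(\tau)=c$ and $\xi^\ell(\tau)=f^\ell(q^\ell)$, and we have $\xi^\ell(\tp(v))=\xi^\ell(v)$. Define
\[
\beta^\ell(\tau)=C^\ell\xi^{\ell-1}(\tau)+b^\ell,\qquad \alpha^\ell_r(\tau)=A^\ell_r\,\xi^{\ell-1}(\tau).
\]
These are integer vectors, and they depend only on the $(\ell-1)$-prefix of $\tau$. Concatenating over the layers gives $\beta(\tau),\alpha_r(\tau)\in\bbZ^d$.

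Call a labeling $\lambda:V\to T$ \emph{correct at $v$} if $\lambda(v)$ records the colors of $v$ and
\begin{equation}\label{eq:local}
q(\lambda(v))=\clip\Bigl(\beta(\lambda(v))+\sum_r\sum_{u\in\cN_r(v)}\alpha_r(\lambda(u))\Bigr).
\end{equation}

\begin{lemma}\label{lem:local}
The labeling $\tp$ is correct at every vertex, and no other labeling is.
\end{lemma}

\begin{proof}
Suppose $\lambda$ gives the true $(\ell-1)$-prefix to $v$ and to each $u$ in the sum. Then the layer-$\ell$ part of the right side of~\eqref{eq:local} is $\clip p^\ell(v)$. This shows that $\tp$ is correct. It also shows that such a $\lambda$, if correct at $v$, gives $v$ its true $\ell$-prefix. Uniqueness follows by induction on $\ell$.
\end{proof}

The translation into logic reads equation~\eqref{eq:local} as a formula.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{From GNNs to formulas.} For each prefix $\rho$ we define a formula $\varphi_\rho$ that holds exactly at the vertices whose type begins with $\rho$. For a $0$-prefix it is a conjunction of colors and negated colors. For an $(\ell-1)$-prefix $\rho$ and $q\in\{-K,\dots,K\}^{d_\ell}$, let
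\[
\varphi_{(\rho,q)}\ =\ \varphi_\rho\ \land\ \bigwedge_{i=1}^{d_\ell}\Bigl(\sum_r\sum_{\rho'}\alpha^\ell_r(\rho')_i\cdot\#_r[\varphi_{\rho'}]\ \circledast_i\ q_i-\beta^\ell(\rho)_i\Bigr).
\]
Here $\rho'$ ranges over the $(\ell-1)$-prefixes, and $\circledast_i$ is $\ge$ if $q_i=K$, is $\le$ if $q_i=-K$, and is $=$ otherwise. At a vertex $v$ satisfying $\varphi_\rho$, the double sum equals $p^\ell(v)_i-\beta^\ell(\rho)_i$ by induction. So the conjunction over $i$ says that $\clip p^\ell(v)=q$, as required. The GNN is equivalent to the disjunction of the $\varphi_\tau$ with $\xi^L(\tau)_1\ge1/2$.

\emph{From formulas to GNNs.} Use one coordinate $\xi_\psi$ for each subformula $\psi$, with the whole formula first. The first layer copies each color into its coordinate and sets the other coordinates to $0$. Each later layer sets $\xi_\psi(v)$ to $\trrelu$ of the following expression in the previous features.
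\[
\begin{array}{c|c|c|c|c}
\top & U_i & \neg\chi & \chi\land\chi' & \sum_t\kappa_t\cdot\#_{r_t}[\chi_t]\ge\delta\\[2pt]\hline
\rule{0pt}{13pt}1 & \xi_{U_i}(v) & 1-\xi_\chi(v) & \xi_\chi(v)+\xi_{\chi'}(v)-1 & 1-\delta+\sum_t\kappa_t\sum_{u\in\cN_{r_t}(v)}\xi_{\chi_t}(u)
\end{array}
\]
On integers, $\trrelu$ is the indicator of being positive. By induction, the coordinate of a subformula of height $h$ holds its truth value from layer $h+2$ on. This gives an equivalent GNN, in polynomial time. Neither translation introduces a new direction.
\end{proof}

\subsection{Splitting zero sums}\label{sec:zero}

The following lemma is our only arithmetic tool. For positive integers $e$ and $M$, let $\Delta(e,M)=(2M+1)^{e(e+1)}$.

\begin{lemma}\label{lem:zero}
Every finite family of vectors in $\bbZ^e$ of norm at most $M$ whose sum is zero can be partitioned into subfamilies that each have sum zero and at most $\Delta(e,M)$ members.
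\end{lemma}

\begin{proof}
By induction it suffices to find a nonempty proper subfamily with sum zero whenever there are more than $\Delta(e,M)$ members. At most $k=(2M+1)^e$ different vectors $w$ occur; say $w$ occurs $z_w$ times. Give the $j$th occurrence of $w$ the time $j/z_w$, and list the family in order of time, breaking ties arbitrarily. An initial segment ending at time $t$ contains $y_w$ occurrences of $w$, where $tz_w-1\le y_w\le tz_w$. Since $\sum_w z_ww=0$, its sum equals
\[
\sum_w (y_w-tz_w)\,w,
\]
which has norm at most $kM$. Thus the sums of the nonempty initial segments take at most $(2kM+1)^e\le\Delta(e,M)$ values, and two of them coincide. The members in the longer segment but not in the shorter one form the required subfamily.
\end{proof}

\subsection{Decidability for local GNNs, via small graphs}\label{sec:small}

From now on $\cA$ is local. We prove the following small model property.

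\begin{theorem}\label{thm:small}
From $\cA$ one can compute a number $B$ such that, for every graph $\cG$, some graph $\cH$ with at most $B$ vertices has the same set of outputs as $\cG$. Moreover, $\cH$ has no loops and no two opposite edges.
\end{theorem}

The first step is to cut up a single vertex. Suppose a vertex needs exactly one more red neighbor than blue ones. Its neighborhood then consists of one red neighbor, together with red--blue pairs that can be deleted or handed to another such vertex. Every neighborhood turns out to have this shape.

A \emph{port} is a pair $a=(r,\sigma)$ with $r\in\{\out,\inc\}$ and $\sigma\in T$. It stands for a half-edge leading to a vertex of type $\sigma$. Put $\alpha(a)=\alpha_r(\sigma)$, and extend $\alpha$ additively to finite multisets of ports.

For a type $\tau$ with $q=q(\tau)$, let $O(\tau)$ be the set of $w\in\bbZ^d$ such that $w_i\ge0$ where $q_i=K$, $w_i\le0$ where $q_i=-K$, and $w_i=0$ elsewhere. This set is closed under addition, and an integer vector $p$ has $\clip p=q$ exactly when $p-q\in O(\tau)$.

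\begin{definition}
A finite multiset $Z$ of ports is a \emph{star} of type $\tau$ if $\beta(\tau)-q(\tau)+\alpha(Z)\in O(\tau)$. It is a \emph{padding} of type $\tau$ if $\alpha(Z)\in O(\tau)$.
\end{definition}

Adding a padding to a star of the same type gives a star of that type. In a graph labeled by $\lambda$, the \emph{ports of $v$} are the pairs $(r,\lambda(u))$, one for each $r\in\{\out,\inc\}$ and $u\in\cN_r(v)$. Equation~\eqref{eq:local} says precisely that they form a star of type $\lambda(v)$.

Let $M\ge1$ bound the norms of all the vectors $\beta(\tau)-q(\tau)$ and $\alpha(a)$, and put $\Delta_1=\Delta(d,M)$.

\begin{lemma}\label{lem:cut}
Every star of type $\tau$ can be partitioned into one star and some paddings, all of type $\tau$ and each with at most $\Delta_1$ ports.
\end{lemma}

\begin{proof}
Let $Z$ be the star. Write $\beta(\tau)-q(\tau)+\alpha(Z)=w_1+\dots+w_k$, where each $w_j$ is a signed unit vector in $O(\tau)$. The family consisting of $\beta(\tau)-q(\tau)$, the vectors $\alpha(a)$ for $a\in Z$, and $-w_1,\dots,-w_k$ has sum zero. Partition it by Lemma~\ref{lem:zero}. Any sum of some of the $w_j$ lies in $O(\tau)$. So the ports in the part containing $\beta(\tau)-q(\tau)$ form a star, and the ports in each other part form a padding.
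\end{proof}

The second use of Lemma~\ref{lem:zero} bounds the number of pieces we have to keep.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Label $\cG$ by $\tp$, and let $S$ be the set of types that occur. Since types determine outputs, it suffices to build a small $\cH$ whose set of types is also $S$.

\emph{Cut.} Apply Lemma~\ref{lem:cut} to the ports of each vertex. Call the resulting stars and paddings \emph{pieces}; each has the type of the vertex it came from.

\emph{Discard.} Give each piece a vector in $\bbZ^{T\times T}$. In a piece of type $\tau$, each port $(\out,\sigma)$ contributes $+1$ to coordinate $(\tau,\sigma)$, and each port $(\inc,\sigma)$ contributes $-1$ to coordinate $(\sigma,\tau)$. These vectors have norm at most $\Delta_1$. Their sum is zero, because the two ends of each edge cancel. By Lemma~\ref{lem:zero}, the pieces can be partitioned into groups that each have sum zero and at most $\Delta_2=\Delta(|T|^2,\Delta_1)$ members. For each $\tau\in S$, choose a group containing a star of type $\tau$. Discard the groups never chosen. At most $R=|T|\Delta_2$ pieces remain, and their vectors still sum to zero.

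\emph{Glue.} Add each remaining padding to a remaining star of the same type, which exists by the choice of groups. We now have a collection $W$ of at most $R$ stars, with at most $R\Delta_1$ ports in total, whose set of types is $S$. The zero sum says that, for all $\tau$ and $\sigma$, the stars of type $\tau$ have as many ports $(\out,\sigma)$ as the stars of type $\sigma$ have ports $(\inc,\tau)$. Pair these ports off. This gives directed edges $e_1,\dots,e_m$ on $W$, where $2m\le R\Delta_1$.

Some of these edges may be parallel, so we pass to a covering graph. Let $\cH$ have vertex set $W\times\bbZ/(2m+1)\bbZ$. For each $e_j=(u,v)$ and each residue $i$, put an edge from $(u,i)$ to $(v,i+j)$. The residues $\pm1,\dots,\pm m$ are distinct and nonzero. Hence these edges are all different, none is a loop, and no two are opposite.

Label $(v,i)$ by the type of the star $v$, and color it as that type prescribes. Each edge leaving or entering $v$ lifts to exactly one edge leaving or entering $(v,i)$, so the ports of $(v,i)$ form the star $v$. The labeling is therefore correct everywhere, and by Lemma~\ref{lem:local} the labels are the true types. So $\cH$ has set of types $S$, and we can take $B=R(R\Delta_1+1)$.
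\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Whether a graph has some accepted vertex, or only accepted vertices, depends only on its set of outputs. By Theorem~\ref{thm:small}, both problems are decided by running $\cA$ on every graph with at most $B$ vertices. Lemma~\ref{lem:undirected} reduces the undirected problems to the directed ones.
\end{proof}

\section{$\pspace$-completeness for local GNNs with truncated ReLU}\label{sec:pspace}

This section proves Theorem~\ref{thm:pspace}. With $\trrelu$ activations we have $F_\ell\subseteq\frac1{D_\ell}\bbZ$. So we may take $D_\ell$ to be $D_{\ell-1}$ times a common denominator of the coefficients of layer $\ell$, with $D_0=1$, and take $K=D_L$. Types, ports, $M$ and $\Delta_1$ then have polynomially many bits, and $\alpha$ and $\beta$ can be evaluated in polynomial time.

\subsection{The upper bounds}

We search for a tree of depth $L$. Let $P$ be empty or a single port, which stands for the edge to the parent. Write $\bar r$ for the direction opposite to $r$. Declare $\Good_0(\tau,P)$ to be always true. Declare $\Good_{j+1}(\tau,P)$ to be true if there is a multiset $Z$ of ports such that
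\[
P+Z\text{ is a star of type }\tau,\quad\text{and}\quad \Good_j\bigl(\sigma,\{(\bar r,\tau)\}\bigr)\text{ for all }(r,\sigma)\in Z .
\]

\begin{lemma}\label{lem:tree}
A type $\tau$ occurs in some graph if and only if $\Good_L(\tau,\emptyset)$.
\end{lemma}

\begin{proof}
In any graph, $\Good_j(\tp(v),P)$ holds whenever $P$ is empty or a port of $v$. This follows by induction on $j$, taking $Z$ to be the other ports of $v$.

Conversely, unfold $\Good_L(\tau,\emptyset)$ into a labeled tree of depth at most $L$. Each occurrence of $(r,\sigma)$ in a witness $Z$ gives a child labeled $\sigma$, joined by an edge in direction $r$. Color the vertices as their labels prescribe. The labeling is correct at all depths below $L$. By the induction in Lemma~\ref{lem:local}, it gives the true $\ell$-prefix to every vertex of depth at most $L-\ell$. So the root has type $\tau$.
\end{proof}

\begin{lemma}\label{lem:short}
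If $\Good_{j+1}(\tau,P)$ holds, it has a witness $Z$ with at most $2\Delta_1$ ports, among which only polynomially many are distinct.
\end{lemma}

\begin{proof}
Take any witness $Z$ and partition $P+Z$ by Lemma~\ref{lem:cut}. Keep only the star and the piece containing $P$, if there is one. This leaves a witness $Z$ with at most $2\Delta_1$ ports.

Suppose $Z$ has $s$ distinct ports and $2^s>(s+1)(2sM+1)^d$. By the pigeonhole principle, two different sets $X,Y$ of these ports have $|X|=|Y|$ and $\alpha(X)=\alpha(Y)$. Deleting their common part makes them disjoint and leaves them nonempty. Repeatedly remove a copy of $X$ from $Z$ and add a copy of $Y$, until some port of $X$ runs out. This preserves $|Z|$ and $\alpha(Z)$, introduces no new port, and decreases $s$. We may therefore assume $2^s\le(s+1)(2sM+1)^d$, which bounds $s$ by a polynomial in $d$ and $\log M$.
\end{proof}

To decide satisfiability, guess a type $\tau$ with $\xi^L(\tau)_1\ge1/2$ and verify $\Good_L(\tau,\emptyset)$ recursively. Each call guesses a witness as in Lemma~\ref{lem:short}, with multiplicities in binary. It checks the star condition and recurses once for each distinct port. The recursion has depth $L$ and polynomial branching. So it runs in nondeterministic polynomial space, which equals $\pspace$ by Savitch's theorem, and in nondeterministic polynomial time when $L$ is fixed. Lemma~\ref{lem:undirected} transfers both bounds to undirected graphs.

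\subsection{The lower bounds}

The reductions are those of~\cite{BLT24}. Satisfiability in the basic modal logic $\mathsf K$ is $\pspace$-hard~\cite{Ladner77}, and every satisfiable formula of $\mathsf K$ holds at the root of a finite tree~\cite{BRV01}. Given such a formula, take fresh colors $Q_1,Q_2,\dots$. Replace each $\Diamond\psi$ that lies under $j-1$ other diamonds by $\#_\out[Q_j\land\psi]\ge1$.

A tree model of the original formula becomes an undirected model of the new one, once we color depth $j$ by $Q_j$ and add the reverse edges. Conversely, any graph satisfying the new formula gives a model of the original. Its worlds are pairs $(v,j)$ carrying the colors of $v$, and $(v,j-1)$ has successor $(u,j)$ whenever $u\in\cN_\out(v)\cap Q_j$. The polynomial translation in Theorem~\ref{thm:main}(a) turns the new formula into a local outgoing-only GNN. This proves $\pspace$-hardness in all cases.

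For $\np$-hardness, take a propositional formula with $k$ clauses and treat its variables as colors. The first layer applies $\trrelu$ to the number of true literals in each clause. The second applies $\trrelu$ to the sum of these values minus $k-1$. Any further layers copy the result. This GNN uses no aggregation, and it accepts exactly the vertices whose colors satisfy the formula. This completes the proof of Theorem~\ref{thm:pspace}.

\section{Discussion}\label{sec:discuss}

Decidability for local GNNs comes from two zero sums: the contributions at a vertex cancel against its clipped value, and the two ends of each edge cancel against each other. Splitting the first sum bounds the size of the pieces, and splitting the second bounds their number.

Both hypotheses of the theorem are visible in the proof. Eventually constant activations make the set of types finite. Locality ensures that discarding and copying vertices does not disturb the remaining ones. Dropping either hypothesis leads to undecidability, as shown in~\cite{BLT24} for global aggregation and for ordinary ReLU. We have not revisited those results, or the other results there on unbounded activations.

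The price of the short proof is efficiency. For $\trrelu$ our bound $B$ is doubly exponential, so exhaustive search is a poor way to test universal satisfiability. The linear systems of~\cite{BLT25} remain the right tool when optimal running time for the logic is the goal.

\appendix
\section{The undirected case}

Given a local GNN $\cA$, let $\cA'$ be obtained by replacing both $A^\ell_\out$ and $A^\ell_\inc$ with $A^\ell_\out+A^\ell_\inc$ in every layer. The next lemma shows that $\cA$ is (universally) satisfiable over undirected graphs exactly when $\cA'$ is (universally) satisfiable over directed graphs.

\begin{lemma}\label{lem:undirected}
A set is the set of outputs of $\cA$ on some undirected graph if and only if it is the set of outputs of $\cA'$ on some graph.
\end{lemma}

\begin{proof}
Given an undirected graph, take two copies $(v,0),(v,1)$ of each vertex, with its colors. Put an edge from $(u,0)$ to $(v,1)$ for each $(u,v)\in E$. Each copy of $v$ sees one copy of each neighbor of $v$, all in the same direction. By induction on layers, $\cA'$ computes at both copies the features that $\cA$ computes at $v$.

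Conversely, take a graph for $\cA'$. By Theorem~\ref{thm:small} we may assume that it has no loops and no opposite edges. Add the reverse of every edge. The new neighborhood of $v$ is the disjoint union of the old $\cN_\out(v)$ and $\cN_\inc(v)$. By induction on layers, $\cA$ computes on the new graph the features that $\cA'$ computes on the old one.
\end{proof}

\end{document}
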